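\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\Pb}{\mathbb P}
\newcommand{\cM}{\mathcal M}\newcommand{\cC}{\mathcal C}\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\sH}{\mathsf H}\newcommand{\sP}{\mathsf P}\newcommand{\sT}{\mathsf T}
\newcommand{\Vol}{\operatorname{Vol}}\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\odd}{\mathrm{odd}}\newcommand{\hyp}{\mathrm{hyp}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Siegel--Veech constants for Prym eigenform loci in all strata}
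\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Prym eigenform locus, in any stratum and of any discriminant, we express the Siegel--Veech constants of the saddle connections that can be collapsed isoperiodically as ratios of intersection numbers of boundary divisors. For non-square discriminants we evaluate them on all loci of dimension three, and in the principal stratum of genus three, where they depend on the discriminant.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main results}
A \emph{Prym form} is a translation surface $(X,\omega)$ with an involution $\tau$ such that $\tau^*\omega=-\omega$ and $g(X)-g(X/\tau)=2$. Its genus $g$ lies between $2$ and $5$, and $\tau$ has $10-2g$ fixed points. Following McMullen \cite{McM}, let $\Omega E_D(\kappa)$ be the locus of Prym forms with zeros of orders $\kappa$ that are eigenforms for real multiplication by the order of discriminant $D$.

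For $\kappa=(2,2)^\odd$ and $D$ not a square, Nguyen \cite[Th.~1.1]{Ng1} wrote the Siegel--Veech constants of the saddle connections joining the two zeros as ratios of Euler characteristics. He later showed that they equal $25/9$, $3$ and $2/9$ \cite{Ng2}. In \cite[\S1.3]{Ng1} he asks about the other strata and about square discriminants. We give a formula that covers all of them.

Let $\cM$ be an irreducible component of some $\Omega E_D(\kappa)$. Let $\Sigma$ consist of the zeros of $\omega$ and the fixed points of $\tau$, all labelled. Write $m_p\ge0$ for the order of $\omega$ at $p\in\Sigma$. Put $\mu_p=m_p+1$ if $\tau p=p$, and $\mu_p=m_p$ otherwise. The isoperiodic deformations are governed by the Euclidean space
\[
Z=\{\zeta:\Sigma\to\R,\ \zeta\circ\tau=-\zeta\},\qquad \|\zeta\|^2=8\sum_{p\in\Sigma}m_p\zeta(p)^2 .
\]
We have $\dim\cM=d+2$ with $d=\dim Z$, and we assume $d\ge1$.

A saddle connection $\sigma$ from $p$ to $q$ defines $\partial\sigma\in Z^*$ by $\partial\sigma(\zeta)=\zeta(q)-\zeta(p)$. We call $\sigma$ \emph{free} if $\partial\sigma\neq0$. This simply means $p\ne q$, except when $\kappa=(1,1,2,2)$ and $\sigma$ joins the two double zeros. A surface is \emph{generic} if the periods of any two of its parallel saddle connections have locally constant ratio on $\cM$; almost every surface is generic. On such a surface, a \emph{collision} is the union $\Delta$ of all saddle connections parallel to a given free one.

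To $\Delta$ we attach a metric graph $\Gamma$, on which $\tau$ acts.
\begin{itemize}
\item The \emph{lower} vertices are the components of $\Delta$, and the \emph{upper} vertices are those of $X\setminus\Delta$. Each $p\in\Sigma$ is placed at the vertex containing it. The fraction of the area carried by a vertex $v$ is $a_v$.
\item The edges are the boundary curves of a thin neighborhood of $\Delta$. An edge $e$ with turning number $\pm\kappa_e$ has length $1/\kappa_e>0$.
\item The \emph{level} $\ell:\Gamma\to\R$ is $0$ at upper vertices, $1$ at lower vertices, and affine on edges.
\end{itemize}
Let $r$ be the effective resistance on $\Gamma$, and put $\phi(x)=\ell(x)-\frac12r(x,\tau x)$. The \emph{weight} of $\Gamma$ is
\begin{equation}\label{eq:w}
w=\sum_{p\in\Sigma}\mu_p\Big(2\phi(p)-\frac{\mu_p\,\ell(p)}{m_p+1}\Big)-\int_\Gamma(\phi')^2-8\sum_va_v\phi(v).
\end{equation}

The \emph{configuration} $\cC$ of a collision consists of these data and of the ribbon graph $\Delta$ with its angles. Only finitely many configurations occur with positive measure. Choose a saddle connection $\sigma_\cC$ in each. The Siegel--Veech constant $c_\cC$ is defined as follows: on the unit area locus of $\cM$, the mean number of collisions of type $\cC$ with $|\sigma_\cC|\le R$ is $c_\cC\pi R^2$.

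In \S\ref{sec:vol} we fix a smooth compactification $\overline M$ of a finite cover of $\Pb\cM$. Let $\xi=c_1(\mathcal O(-1))$. Each boundary divisor $E$ on which the limit forms have finite area has a metrized dual graph, hence a weight $w_E$ given by \eqref{eq:w}. Put $\cW=\sum w_EE$. Let $E_\cC$ be the divisor along which a collision of type $\cC$ shrinks, counted with the order of vanishing of $\omega(\sigma_\cC)$.

\begin{Theorem}\label{th:main}
Let $\kappa$ and $D$ be arbitrary, with $D$ a square or not, and let $\cM$ be a component of $\Omega E_D(\kappa)$ of dimension $d+2\ge3$. For every configuration $\cC$,
\begin{equation}\label{eq:main}
c_\cC=\frac{d}{\|\partial\sigma_\cC\|^2}\cdot\frac{\xi\cdot E_\cC\cdot\cW^{\,d-1}}{\xi\cdot\cW^{\,d}} .
\end{equation}
Moreover, for every $\zeta\in Z$,
\begin{equation}\label{eq:sum}
\sum_\cC w_\cC\,c_\cC\,\partial\sigma_\cC(\zeta)^2=8\sum_{p\in\Sigma}m_p\zeta(p)^2 .
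\end{equation}
\end{Theorem}

When $d=1$, the divisors $E_\cC$ cover Teichm\"uller curves, on which $\xi$ has degree $-\chi/2$. So \eqref{eq:main} is then a ratio of Euler characteristics, as in \cite{Ng1}.

Let $c_k(p,q)$ be the constant counting the periods shared by exactly $k$ saddle connections from $p$ to $q$. If these saddle connections are free, it is a sum of constants $c_\cC$. The next two theorems concern the whole locus $\Omega E_D(\kappa)$, its components being weighted by their volumes. There are eight strata with $d=1$ \cite[Table 1]{LN1}. The Prym locus of $(3,3)$ has a hyperelliptic and a non-hyperelliptic component \cite{La}, which we treat separately.

\begin{Theorem}\label{th:three}
Let $D$ be a non-square and suppose that $\Omega E_D(\kappa)\neq\varnothing$ has dimension three. Let $p,\tau p$ be the exchanged zeros and let $q$ be a fixed zero. The non-zero constants are the following.
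\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
g&\kappa&c_k(p,\tau p)&c_k(p,q)\\\hline
2&(1,1)&c_1=\frac{27}8,\ c_2=\frac58&\\
3&(2,2)^\odd&c_1=\frac{25}9,\ c_2=3,\ c_3=\frac29&\\
3&(1,1,2)&c_1=\frac32,\ c_2=1&c_1=\frac{50}9,\ c_2=\frac49\\
4&(1,1,4)&c_1=\frac{27}{50},\ c_2=\frac32&c_1=10\\
4&(2,2,2)&c_1=\frac89,\ c_2=\frac{15}4&c_1=\frac{76}9,\ c_2=\frac59\\
4&(1,1,2,2)&c_2=\frac52&c_1=6\\
4&(3,3)^\hyp&c_2=\frac{27}4,\ c_4=\frac54&\\
4&(3,3)^{\mathrm{nonhyp}}&c_1=\frac{49}{40},\ c_2=\frac{537}{80},\ c_4=\frac1{16}&\\
5&(4,4)&c_2=\frac{196}{25},\ c_4=\frac{54}{25}&
\end{array}
\]
\end{Theorem}

The first line is due to Bainbridge \cite{Ba2} and the second to Nguyen \cite{Ng2}. One might now expect the constants to be independent of the non-square $D$ in every stratum. This is false. For $e\in\Z$ let $m_D(e)$ be the number of integer triples $(a,b,c)$ with $D=e^2+8ac$, $c>0$, $0\le b<a$ and $\gcd(a,b,c,e)=1$. Put
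\[
\epsilon_D=\frac{\sum_ee^2\,m_D(e)}{D\sum_em_D(e)} .
\]

\begin{Theorem}\label{th:principal}
Let $D\equiv0,1,4\pmod 8$ be a non-square. On $\Omega E_D(1,1,1,1)$, with zeros $p,\tau p,q,\tau q$, the non-zero constants are
\[
c_1(p,\tau p)=\frac{27}{2(7-\epsilon_D)},\quad c_2(p,\tau p)=\frac{13}{2(7-\epsilon_D)},\quad
c_1(p,q)=\frac{27}{7-\epsilon_D},\quad c_2(p,q)=\frac1{7-\epsilon_D}.
\]
\end{Theorem}

For example $\epsilon_{12}=1/3$, $\epsilon_{17}=3/17$ and $\epsilon_{20}=1/5$.

\subsection{Strategy}
The Abel--Prym map $x\mapsto x-\tau x$ pulls the polarization back to a closed form $\theta=\beta_1+\beta_2$ on the universal curve, with one summand for each eigenform. The volume form of $\cM$ is built from $\beta_1$, while the prime form provides a potential for $\theta$. Since the Prym variety is a surface,
\[
\theta\wedge(\beta_2-\beta_1)=0 .
\]
This turns the potential of $\theta$ into a potential $\Phi$ for the restrictions of $\beta_1$ to the zeros. We show that $\Phi$ has a logarithmic singularity with coefficient $w_E$ along $E$. Theorem~\ref{th:main} then follows from Stokes' formula, without any classification of the boundary.

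\subsection{Remarks and related works}\hfill
\begin{itemize}
\item[(i)] Up to a constant, $\xi\wedge\beta_1$ is the form $\Theta$ of \cite{Ng1}, and our volume form is the one used there. Nguyen evaluates $\Theta$ using the fact that $X/\tau$ has genus one; the identity above replaces that step. Reading Siegel--Veech constants on the boundary is the method of \cite{EMZ}.
\item[(ii)] Applying Stokes' formula to an explicit potential follows the pattern of \cite{EKZ}. The use of effective resistances comes from Arakelov theory \cite{Zh,HdJ}. Intersection formulas for Siegel--Veech constants appear in \cite{CMSZ} for strata, and in \cite{CGM} for area constants of loci without isoperiodic deformations.
\item[(iii)] In genus two with $D$ a square, the constants were computed in \cite{EMS}. There \eqref{eq:w} gives the weights $1$, $1$ and $7/3$ to a single saddle connection, a separating pair and a non-separating pair, and \eqref{eq:sum} says that the weighted sum is $4$. For $D=4$ a direct count on double covers of a torus gives the constants $0$, $1/2$ and $3/2$, in agreement with this.
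\item[(iv)] We do not evaluate \eqref{eq:main} numerically for square $D$, nor for $d\ge2$ in genus four and five.
\end{itemize}

\subsection{Outline and notation}
In \S\ref{sec:vol} we express $c_\cC$ as a ratio of volumes. In \S\ref{sec:pot} we construct $\Phi$ and prove Theorem~\ref{th:main}. The Teichm\"uller curves in the boundary are studied in \S\ref{sec:curves}, and Theorems~\ref{th:three} and~\ref{th:principal} are proved in \S\ref{sec:values}. We write $dd^c=\frac i\pi\partial\bar\partial$, so that $dd^c\log|s|=\delta_0$, and $\log^-=\min(0,\log)$.

\section{Volume form and boundary of Prym eigenform loci}\label{sec:vol}

\subsection{Volume form}
The locus $\cM$ has rank one \cite{McM}. More precisely, $H_1(X;\R)^-=V_1\oplus V_2$ is a locally constant orthogonal sum of two symplectic planes, $\omega$ vanishes on $V_2$, and the remaining anti-invariant relative periods are local coordinates. In particular an absolute period vanishes either identically or nowhere.

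Choose locally a symplectic basis $\alpha,\alpha'$ of $V_1$ and put $z=\omega(\alpha')/\omega(\alpha)$, so that $\Area=|\omega(\alpha)|^2\Im z$. For $\eta\in Z^*$ choose a real relative class $\gamma$ with $\partial\gamma=\eta$. Write $u=\omega(\gamma)/\omega(\alpha)=x+yz$ with $x,y$ real. The closed forms
\begin{equation}\label{eq:forms}
b_\eta=dx\wedge dy=\frac i{2\Im z}(du-y\,dz)\wedge\overline{(du-y\,dz)},\qquad
\xi=\frac{i\,dz\wedge d\bar z}{8\pi(\Im z)^2}
\end{equation}
on $\Pb\cM$ are independent of the choices. The form $\xi=-\frac12dd^c\log\Area$ is the Chern form of $\mathcal O(-1)$.

Given a basis $\zeta_1,\dots,\zeta_d$ of $Z$, we write $u_i$ and $b_i$ for the objects attached to the dual basis. Then $(z,u_1,\dots,u_d)$ are local coordinates on $\Pb\cM$. The unit area locus is locally the product of $\mathrm{SL}(2,\R)$ with an isoperiodic leaf. Its invariant measure is Haar measure times Lebesgue measure, and it projects to a constant multiple of $\xi\wedge b_1\wedge\dots\wedge b_d$.

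\subsection{Compactification}
Add a level structure to get a smooth finite cover $M$ of $\Pb\cM$. By resolution of singularities, $M$ has a smooth projective compactification $\overline M$ with simple normal crossing boundary such that
\begin{itemize}
\item $(X,\Sigma,\tau)$ extends to a family of stable pointed curves with involution, and
\item $\mathcal O(-1)$ extends to a subbundle of the Hodge bundle.
\end{itemize}
Near a boundary point, $\omega$ denotes a local generator of $\mathcal O(-1)$, and the $s_i$ are local equations of the boundary divisors. Let $P$ be the set of points where the stable form $\omega$ has a pole, and put $M^\circ=\overline M\setminus P$.

\begin{Lemma}\label{lem:ext}
The relative periods are locally holomorphic on $M^\circ$, so $\xi$ and $b_\eta$ are smooth there. The set $P$ is a union of boundary divisors. The class $c_1(\mathcal O(-1))$ on $\overline M$ has a representative $\xi^c$ with compact support in $M^\circ$ such that $\xi^c\wedge\xi=0$ and
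\begin{equation}\label{eq:compact}
\int_V\xi^c\wedge b_{\eta_1}\wedge\dots\wedge b_{\eta_k}=\int_V\xi\wedge b_{\eta_1}\wedge\dots\wedge b_{\eta_k}<\infty .
\end{equation}
Here $V$ is $\overline M$ or a boundary divisor not contained in $P$, and $\dim V=k+1$.
\end{Lemma}

\begin{proof}
We first show:
\begin{equation}\label{eq:vanish}
\text{\emph{a holomorphic absolute period vanishing at a boundary point is identically zero.}}
\end{equation}
Otherwise we may take it as $\omega(\alpha)$. On a punctured disc in $M$ centered at that point, the Schwarz lemma gives $\Im z=O(\log(1/|s|))$ along a radius. So $\Area\to0$, which is impossible as $\omega$ has a non-zero limit.

By the Picard--Lefschetz formula, every relative period is a holomorphic function plus $\sum c_i\log s_i$. Here $c_i$ is a combination of the periods of the cycles vanishing along $s_i=0$, and these are holomorphic. At a point of $M^\circ$ they are zero by \eqref{eq:vanish}. This gives the first assertion.

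At a point of $P$, some vanishing cycle $\gamma$ has invertible period, and $\Area/|\omega(\gamma)|^2\to\infty$. For another vanishing cycle $\gamma'$, the bounded function $\Im(\omega(\gamma')/\omega(\gamma))$ is a constant multiple of $\Area/|\omega(\gamma)|^2$. Hence it is zero, and $\omega(\gamma')/\omega(\gamma)$ is constant. It follows that $P$ is locally a union of divisors $s_i=0$, $i\in I$.

It also follows that the frames with $\omega(\gamma)=1$ define a flat connection on $\mathcal O(-1)$ near $P$. Take for $\alpha$ the projection of $\gamma$ to $V_1$. Then $\vartheta=\frac i{2\pi}\partial\log\Im z$ is well defined on a punctured neighborhood of $P$, with $d\vartheta=\xi$ and $\vartheta\wedge\xi=0$. Let $\psi$ be a cutoff function supported in this neighborhood and equal to $1$ near $P$. Put $\xi^c=\xi-d(\psi\vartheta)$. It is the Chern form of a smooth connection interpolating between the Chern connection and the flat one, and $\xi^c\wedge\xi=0$.

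Let $T=1+\sum_{i\in I}\log(1/|s_i|)$, globalized by means of Hermitian metrics. Then $\Im z\asymp T$, the forms $dz$ and $du$ have logarithmic poles along $P$, and $y=\Im u/\Im z$ is bounded. In a logarithmic coframe, \eqref{eq:forms} shows that $b_\eta$, $\vartheta$ and $d\log T$ are $O(T^{-1})$, and that $\xi=O(T^{-2})$. The logarithmic volume of $V\cap\{T\le2^n\}$ is $O(2^{n(k+1)})$. So the forms $\xi\wedge\bigwedge b_{\eta_j}$ and $d\log T\wedge\vartheta\wedge\bigwedge b_{\eta_j}$ have mass $O(2^{-n})$ on $V\cap\{2^n\le T\le2^{n+1}\}$. The first bound gives finiteness. The second gives \eqref{eq:compact}, by Stokes' formula with a cutoff in $\log T$.
\end{proof}

\subsection{Boundary divisors and collisions}
Let $E\not\subset P$ be a boundary divisor with local equation $s$, and let $\Gamma_E$ be the dual graph of its generic curve. The length of an edge is the order in $s$ of the smoothing parameter of the node. The level $\ell(v)$ is the order in $s$ of $\omega$ along the component $v$, and $\ell$ is extended affinely to the edges. Let $a_v$ be the fraction of the area of the limit form carried by $v$. It is constant along $E$, because it is computed from absolute periods. Formula \eqref{eq:w} now defines $w_E$.

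We call $E$ \emph{principal} if $(z,u_1,\dots,u_d)$ has generic rank $d$ on $E$. The integrals \eqref{eq:compact} vanish on the other divisors.

\begin{Lemma}\label{lem:principal}
Along a principal divisor $E$ exactly one collision shrinks. Let $\cC$ be its configuration and $k_E$ the order of $\omega(\sigma_\cC)$ along $E$. Then $\Gamma_E$ is the graph of $\cC$ with lengths and levels multiplied by $k_E$. In particular $w_E=k_Ew_\cC$.
\end{Lemma}

\begin{proof}
Let $\ell(v)>0$. By \eqref{eq:vanish}, the limit of $s^{-\ell(v)}\omega$ on $v$ is an exact form $df$. Its zeros lie at marked points and nodes. Suppose that $f$ took a single finite value at these special points. Then $f$ would be a power map of $\Pb^1$, and $v$ would have only two special points, contrary to stability. So some relative period has order exactly $\ell(v)$ along $E$.

Since $E$ is principal, all the periods vanishing on $E$ are real multiples of one of them, say $t$, of order $k_E$. Hence the only levels are $0$ and $k_E$. The slope of $\ell$ on an edge is the turning number of $\omega$ on the corresponding annulus. It is non-zero because the vanishing cycle has zero period. So every edge $e$ joins the two levels and has length $k_E/\kappa_e$.

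On a lower component, the finite values of $f$ at special points lie on a segment in the direction of $t$. The preimage of this segment is a connected graph whose complement is a union of discs around the poles. Thus the component retracts onto a connected union of saddle connections parallel to $t$, which contains its marked points. Conversely, on a generic surface every saddle connection parallel to $t$ has a period proportional to $t$. It shrinks when $t$ is scaled to $0$, so it is one of these. Finally, \eqref{eq:w} is homogeneous of degree one in the lengths and levels.
\end{proof}

Thus $E_\cC=\sum k_EE$, summed over the principal divisors of type $\cC$.

\begin{Proposition}\label{prop:SV}
For every basis $\zeta_1,\dots,\zeta_d$ of $Z$,
\[
c_\cC\,\partial\sigma_\cC(\zeta_1)^2\int_M\xi\wedge b_1\wedge\dots\wedge b_d=\int_{E_\cC}\xi\wedge b_2\wedge\dots\wedge b_d .
\]
\end{Proposition}

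\begin{proof}
If $\partial\sigma_\cC(\zeta_1)=0$, then $z,u_2,\dots,u_d$ are dependent on $E_\cC$ and both sides vanish. Otherwise, consider the space of unit area surfaces with a marked collision of type $\cC$. On it put $t=\omega(\sigma_\cC)/\partial\sigma_\cC(\zeta_1)$.

Move along $\zeta_1$ so as to replace $t$ by $\lambda t$, with $\lambda>0$. Such a deformation exists as long as no saddle connection parallel to $t$ reaches length zero \cite[\S6]{BSW}. So on generic surfaces it exists for all $\lambda>0$. It preserves the collision and multiplies the measure by $\lambda^2$.

As $\lambda\to0$ the ray does not accumulate on $P$. Indeed, surfaces close to $P$ contain cylinders of arbitrarily large height, and these survive isoperiodic deformations of bounded size.

Outside an analytic subset of the boundary of $M^\circ$, the boundary is a single principal divisor $E$, near which the period map is a cyclic cover of degree $k_E$ branched along a hyperplane. The image of that subset under $(z,u_1,\dots,u_d)$ has dimension at most $d-1$. The rays accumulating on it therefore have periods in a countable union of analytic sets of dimension at most $d$, and they form a null set.

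So almost every ray ends at a generic point of $E_\cC$. By scaling, the set $\{|t|\le R\}$ has measure $\pi R^2\int_{E_\cC}\xi\wedge b_2\wedge\dots\wedge b_d$. This is the claim.
\end{proof}

\section{A potential for the volume form}\label{sec:pot}

\subsection{Definition and curvature}
Work over an open subset of $M$ with a holomorphic generator $\omega$. Let $\omega_1=\omega$ and $\omega_2$ be the two eigenforms. Let $\gamma_x$ be the real absolute class that has the same integrals against holomorphic forms as a path from $\tau x$ to $x$. Its $\tau$-invariant part is locally constant.

Pulling back the symplectic form by $x\mapsto\gamma_x$ gives a closed $(1,1)$-form $\theta=\beta_1+\beta_2$ on the universal curve, where $\beta_i$ comes from the plane $V_i$. Thus $\beta_i^2=0$. On a fiber, $\beta_i$ is $4$ times the normalized area form of $\omega_i$. For $p\in\Sigma$ we write $\beta_i(p)$ for the pullback by the section $p$. Then $\beta_1(p)=b_\eta$ with $\eta(\zeta)=2\zeta(p)$. Put
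\[
\Omega=2\sum_{p\in\Sigma}m_p\,\beta_1(p).
\]

Let $\cE(x,y)$ be the prime form \cite[Ch.~II]{Fay}. It is a holomorphic $(-\frac12,-\frac12)$-differential, it depends holomorphically on the curve, and it vanishes only on the diagonal, to order one. Let $\Pi$ be the period matrix, and let $A$ be the imaginary part of the vector of normalized integrals from $x$ to $y$. The expression
\[
\|\cE\|(x,y)=|\cE(x,y)|\exp\big(-\pi\,{}^t\!A(\Im\Pi)^{-1}A\big)
\]
is single-valued. For $y=\tau x$, differentiation gives $dd^c(\pi\,{}^t\!A(\Im\Pi)^{-1}A)=\theta$, as in \eqref{eq:forms}. So on the universal curve
\begin{equation}\label{eq:h}
h(x)=\log\big(\|\cE\|(x,\tau x)\,|\omega(x)\omega(\tau x)|^{1/2}\big)\quad\text{satisfies}\quad dd^ch=\sum_p\mu_p\delta_p-\theta .
\end{equation}

Near $p\in\Sigma$ choose a fiber coordinate $z_p$ with $\omega=d(z_p^{m_p+1})$. Let $h_p$ be the value at $p$ of the smooth function $h-\mu_p\log|z_p|$. Define
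\[
\Phi=\int_Xh\,(\beta_2-\beta_1)+\sum_p\mu_ph_p .
\]

\begin{Lemma}\label{lem:curv}
We have $dd^c\Phi=-\Omega$. Moreover $\Phi(\lambda\omega)=\Phi(\omega)+n\log|\lambda|$ for a constant $n$.
\end{Lemma}

\begin{proof}
Since $\theta\wedge(\beta_2-\beta_1)=\beta_2^2-\beta_1^2=0$, equation \eqref{eq:h} gives
\[
dd^c\int_Xh\,(\beta_2-\beta_1)=\sum_p\mu_p\big(\beta_2(p)-\beta_1(p)\big),\qquad dd^ch_p=-\beta_1(p)-\beta_2(p).
\]
Hence $dd^c\Phi=-2\sum\mu_p\beta_1(p)$, and $\beta_1(p)=0$ at fixed points. The second assertion follows from $\int_X(\beta_2-\beta_1)=0$.
\end{proof}

\subsection{Behavior near the boundary}
\begin{Proposition}\label{prop:asym}
Let $E\not\subset P$ be a boundary divisor. On a disc transverse to $E$ at a smooth point of the boundary, $\Phi=(w_E+o(1))\log|s|$.
\end{Proposition}

\begin{proof}
Put $L=-\log|s|$. The curve $X_s$ consists of thick parts indexed by the vertices of $\Gamma_E$, and of annuli $\{|s|^{l}\le|z|\le1\}$ indexed by the edges, where $l$ is the length of the edge. Give $X_s$ a $\tau$-invariant conformal metric of uniformly bounded geometry that equals $|dz/z|$ on the annuli. Let $\rho:X_s\to\Gamma_E$ be constant on the thick parts and equal to $-\log|z|/L$ on the annuli. We claim that, uniformly in $x$ and $y$,
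\begin{equation}\label{eq:res}
\log\|\cE\|(x,y)=\tfrac L2\,r(\rho x,\rho y)+\log^-\dist(x,y)+O(1).
\end{equation}

The function $\log\|\cE\|(\cdot,x)-\log\|\cE\|(\cdot,y)$ is harmonic off $\{x,y\}$, with flux $2\pi$. Hence the resistance (extremal distance) between the $\varepsilon$-discs around $x$ and $y$ is $\frac1\pi\log(\|\cE\|(x,y)/\varepsilon)+o(1)$ as $\varepsilon\to0$.

We estimate this resistance directly. An annulus of the decomposition has resistance $lL/2\pi$. The rings around $x$ and $y$ with radii $\varepsilon$ and $c\min(1,\dist(x,y))$, for a small constant $c$, have total resistance $\frac1\pi(\log^-\dist(x,y)-\log\varepsilon)+O(1)$. For a lower bound, short-circuit the thick parts and the unit pieces of annuli containing $x$ and $y$, outside these rings. For an upper bound, lift the unit electrical current of $\Gamma_E$ to the annuli and rings. It is at most $1$ on each edge, so it extends across the remaining pieces with bounded energy. The two bounds give \eqref{eq:res}.

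We also have $\log|\omega(x)|=-L\ell(\rho x)+\sum m_p\log^-\dist(x,p)+O(1)$. The points $x$ and $\tau x$ are close only near the fixed points. Therefore
\begin{equation}\label{eq:hasym}
h=-L\,\phi\circ\rho+\sum_p\mu_p\log^-\dist(\cdot,p)+O(1).
\end{equation}
Since $|z_p|\asymp e^{-L\ell(p)/(m_p+1)}\dist(\cdot,p)$, we get
\begin{equation}\label{eq:hp}
h_p=-L\Big(\phi(p)-\frac{\mu_p\ell(p)}{m_p+1}\Big)+O(1).
\end{equation}

The measures $\beta_i$ have mass $4$. By the mean value inequality they have bounded densities. So the logarithmic terms of \eqref{eq:hasym} contribute $O(1)$ to $\int h\beta_i$. As $\rho_*\beta_1\to4\sum a_v\delta_v$,
\begin{equation}\label{eq:hb}
\int h\,\beta_1=-4L\sum_va_v\phi(v)+o(L).
\end{equation}

The function $\phi$ is piecewise polynomial. Let $\Delta\phi$ be its Laplacian on $\Gamma_E$, including the point masses. Then $L\,dd^c(\phi\circ\rho)$ is the rotation-invariant lift of $\Delta\phi$ to the annuli. Green's formula, \eqref{eq:h} and \eqref{eq:hasym} give
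\begin{equation}\label{eq:ht}
\int(\phi\circ\rho)\,\theta=\sum_p\mu_p\phi(p)-\int h\,dd^c(\phi\circ\rho)=\sum_p\mu_p\phi(p)-\int_{\Gamma_E}(\phi')^2+O(1/L).
\end{equation}
Moreover $\int h\theta=-L\int(\phi\circ\rho)\theta+O(1)$. Insert this, \eqref{eq:hp} and \eqref{eq:hb} into
\[
\Phi=\int h\,\theta-2\int h\,\beta_1+\sum_p\mu_ph_p .
\]
The result is $\Phi=-Lw_E+o(L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
The form $\Omega$ is smooth and closed on $M^\circ$, so locally $\Omega=dd^cF$ with $F$ smooth. Near a smooth point of the boundary lying on $E$, the function $\Phi+F-w_E\log|s|$ is pluriharmonic off $E$. By Proposition~\ref{prop:asym} it extends harmonically to each transverse disc, so it is locally bounded by the maximum principle. It therefore extends pluriharmonically across the smooth part of the boundary, and then across the crossings, which have codimension two.

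By Lemma~\ref{lem:curv}, $\Phi-\frac n2\log\Area$ does not depend on the generator $\omega$. We have shown that its $dd^c$ is the current $\cW-\Omega+n\xi$ on $M^\circ$. Since $\xi^c\wedge\xi=0$, we may replace $\cW$ by $\Omega$ in any product containing $\xi^c$. Then \eqref{eq:compact} allows us to replace $\xi^c$ by $\xi$.

Let $\zeta\ne0$ be the first vector of a basis of $Z$. Then $\Omega\wedge b_2\wedge\dots\wedge b_d=\|\zeta\|^2\,b_1\wedge\dots\wedge b_d$. With Lemma~\ref{lem:principal} we get
\[
\|\zeta\|^2\int_M\xi\wedge b_1\wedge\dots\wedge b_d=\sum_\cC w_\cC\int_{E_\cC}\xi\wedge b_2\wedge\dots\wedge b_d .
\]
By Proposition~\ref{prop:SV} this is \eqref{eq:sum}.

Now fix $\cC$, and choose an orthonormal basis with $\zeta_2,\dots,\zeta_d\in\ker\partial\sigma_\cC$. Then $\Omega=\sum b_i$, $b_i^2=0$, and $b_1$ vanishes on $E_\cC$. Hence
\[
\xi\cdot\cW^d=d!\int_M\xi\wedge b_1\wedge\dots\wedge b_d,\qquad
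\xi\cdot E_\cC\cdot\cW^{d-1}=(d-1)!\int_{E_\cC}\xi\wedge b_2\wedge\dots\wedge b_d .
\]
As $\partial\sigma_\cC(\zeta_1)^2=\|\partial\sigma_\cC\|^2$, Proposition~\ref{prop:SV} gives \eqref{eq:main}.\qed

\section{Teichm\"uller curves in the boundary}\label{sec:curves}

From now on $D$ is not a square, so $\omega$ is injective on $H_1(X;\Q)^-$. Moduli spaces, degrees and Euler characteristics are understood in the orbifold sense. We need the following families of dimension four:
\begin{itemize}
\item the stratum $\sH=\Omega\cM_2(2)$;
\item the Prym loci $\sP_4$ and $\sP_6$ in $\Omega\cM_3(4)$ and $\Omega\cM_4(6)$;
\item the locus $\sP_{22}$ of Prym forms of genus three with two labelled fixed double zeros;
\item the space of ordered pairs of flat tori.
\end{itemize}
Let $B$ be a finite cover of one of them, equipped with a local system of lattices $\Lambda$ in the rational anti-invariant homology. We assume that the polarization of $\Lambda$ has type $(1,1)$ or $(1,2)$ up to scale. Let $\cA$ be the corresponding moduli space of Abelian surfaces, and put $\iota=1$ or $\iota=5$ respectively.

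The eigenforms of discriminant $D$ form a union of Hilbert modular surfaces $Y_D\subset\Pb\Omega\cA$. Its preimage $B_D\subset\Pb B$ is a union of Teichm\"uller curves.

\begin{Lemma}\label{lem:nu}
There is a number $\nu(B,\Lambda)$ such that $-\chi(B_D)=\nu(B,\Lambda)\chi(Y_D)/\iota$ for every non-square $D$. Let $B'\to B$ be a cover of degree $n$, with lattices $2\Lambda\subset\Lambda'\subset\Lambda$. If $\Lambda'=\Lambda$, or if one of the two is principal up to scale, then $\nu(B',\Lambda')=n\,\nu(B,\Lambda)$.
\end{Lemma}

\begin{proof}
In the level two moduli space $\cA_2(2)$, the complement of the ten theta-null divisors is $\cM_{0,6}$, whose class group is trivial. Each of these divisors is cut out by a modular form. So the Hodge class $\lambda$ spans the rational Picard group of $\cA_2(2)$, and that of every Siegel threefold it covers. These include $\cA$, and the moduli space $\cA''$ of pairs $\Lambda'\subset\Lambda$ as in the statement. Hence the closure of the pushforward of $\Pb B$ is a divisor in $\Pb\Omega\cA$ of class $k\lambda+k'\xi$.

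The map $\Pb B\to\Pb\Omega\cA$ is transverse to $Y_D$, because the absolute periods are coordinates on $B$. It is also proper near $Y_D$. Indeed, suppose that a one-parameter family degenerates while its image converges. Then the limit form has no pole. Either it vanishes on one of the two tori, or some saddle connection $\sigma$ shrinks. In the second case $\sigma-\tau\sigma$ is a non-zero absolute class, since all zeros are fixed. In both cases a non-zero rational class has zero period in the limit, which does not happen on $Y_D$.

So a multiple of $B_D$ is the divisor of a Hilbert modular form, whose weight is the same multiple of $(k+k',k)$. Integrating the hyperbolic form of the first factor gives $-\chi(B_D)=\frac k2\chi(Y_D)$, as in \cite{Ba1,Mo}. Thus $\nu=\iota k/2$.

A principal lattice has $15$ sublattices of index two, and a lattice of type $(1,2)$ has index two in $3$ principal ones. Hence $\iota=\operatorname{vol}(\cA)/\operatorname{vol}(\cA_2)$. Pushing a divisor forward along $\cA''\to\cA$ multiplies $k$ by the degree, so it preserves the product of $k$ with the volume of the threefold. Apply this to the image of $\Pb B'$ in $\Pb\Omega\cA''$ and to the two projections of $\cA''$. This gives the second assertion.
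\end{proof}

With the natural lattices, the following values are known:
\begin{itemize}
\item $\chi(W_D(2))=-\frac92\chi(Y_D)$, and the locus of unordered products has Euler characteristic $-\frac52\chi(Y_D)$ \cite{Ba1};
\item $\chi(W_D(4))=-\frac52\chi(Y_D)$ and $\chi(W_D(6))=-7\chi(Y_D)$ \cite{Mo};
\item the locus of products of type $(1,2)$ has Euler characteristic $-\chi(Y_D)$ \cite{Ng2}.
\end{itemize}
Moreover $\sP_{22}$ has degree $5$ over $\sH$. It consists of the unramified double covers defined by the zero and one of the five other Weierstrass points. Therefore
\begin{equation}\label{eq:nu}
\nu(\sH)=\tfrac92,\quad\nu(\sP_4)=\tfrac{25}2,\quad\nu(\sP_6)=7,\quad\nu(\sP_{22})=\tfrac{45}2,\quad\nu(\text{ordered pairs of tori})=5 .
\end{equation}

\section{Siegel--Veech constants}\label{sec:values}

\subsection{Masses and weights}
Consider the stable curve obtained by shrinking a collision. Its vanishing cycles, and the cycles on its lower components, have zero period. So neither $\Gamma$ nor the lower part has anti-invariant homology, and the upper part $X^+$ has a Prym variety of dimension two.

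The lattice $H_1(X;\Z)^-$ embeds in $H_1(X^+;\Z)^-$. Its image contains $(1-\tau)H_1(X^+;\Z)$, hence $2H_1(X^+;\Z)^-$. It is principal up to scale unless $g=3$. When $g=3$, the two lattices coincide in all the cases below, except when $X^+$ has genus two. So Lemma~\ref{lem:nu} applies to every boundary locus that we meet.

We use the periods $\int_{\tau p}^p\omega$ as isoperiodic coordinates, and we normalize volumes so that $\Vol(B_D)=\nu(B)$. Let $\zeta(p)=\frac12=-\zeta(\tau p)$, with $\zeta=0$ at the other points. Let $N$ be the number of ways of reopening a given collapsed surface with a given small period of $\sigma_\cC$, each counted with weight $1/|\mathrm{Aut}|$. The \emph{mass} of $\cC$ is $N$ times the volume of the locus of collapsed surfaces. Proposition~\ref{prop:SV} and \eqref{eq:sum} become
\begin{equation}\label{eq:mass}
c_\cC\,\partial\sigma_\cC(\zeta)^2=\frac{\mathrm{mass}(\cC)}{\Vol},\qquad 4m_p\Vol=\sum_{\partial\sigma_\cC(\zeta)\ne0}w_\cC\,\mathrm{mass}(\cC).
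\end{equation}

The components of $X^+$ form one or two $\tau$-orbits. In the second case, let $a$ and $1-a$ be the area fractions of the orbits, and let $r_1,r_2$ be the values of $r(v,\tau v)$ on them. In the first case put $r_1=r_2$.

\begin{Lemma}\label{lem:w}
We have
\[
w=\sum_{p\ne\tau p}m_p\Big(\frac{\ell(p)}{m_p+1}-\frac12r(p,\tau p)\Big)+2(2a-1)(r_1-r_2).
\]
When $B$ parametrizes pairs of tori, the mean of $a$ on $B_D$ is $\frac12$.
\end{Lemma}

\begin{proof}
The anti-invariant forms converge to holomorphic forms on $X^+$. So the limit $\theta_0$ of $\rho_*\theta$ has mass $8$, shared equally between the orbits of upper vertices. By \eqref{eq:ht},
\[
w=\sum_p\mu_p\Big(\phi(p)-\frac{\mu_p\ell(p)}{m_p+1}\Big)+\int\phi\,d\theta_0-8\sum_va_v\phi(v).
\]
Fixed points contribute $0$ to the first sum, and $\phi=-r_i/2$ on the $i$-th orbit. This gives the formula. Passing to the other eigenform is an involution of $B_D$. It preserves Euler characteristics and exchanges $a$ with $1-a$.
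\end{proof}

\subsection{Proof of Theorem~\ref{th:three}}
Let $d=1$ and $m=m_p$. A collision is connected and contains $p$ and $\tau p$. By Lemma~\ref{lem:w} its weight has mean $2m/(m+1)$. So \eqref{eq:mass} gives
\begin{equation}\label{eq:d1}
2(m+1)\Vol=\sum_\cC\mathrm{mass}(\cC).
\end{equation}

\emph{The collapsed surfaces.} The lower component has no anti-invariant homology. So it is either $\Pb^1$ with $\tau(z)=-z$, or an elliptic curve on which $\tau$ is a translation.

Since $\Gamma$ has no anti-invariant cycle, the invariant upper components are attached at fixed nodes only, and each of the other upper components is attached at a single node. The latter therefore form exchanged pairs of tori or of surfaces in $\sH$, which we denote by $2\sT$ and $2\sH$. All the zeros of an invariant component are fixed. The quadratic strata $\mathcal Q(1,-1)$ and $\mathcal Q(3,1)$ are empty \cite{MS}. So an invariant component is a torus $\sT$, or it lies in $\sH$, $\sP_4$, $\sP_{22}$ or $\sP_6$.

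If the lower component is elliptic, $\tau$ has no fixed point and $g=5$. If it is rational and has $j$ fixed nodes, then $\tau$ has $8-2g+2j$ fixed points on $X^+$. In that case $\sum(\kappa_e+1)$ exceeds the total order of the colliding zeros by $2$. Each colliding zero has order less than $\sum\kappa_e$. These conditions leave the cases of Table~\ref{tab}. The last two columns give the numbers of saddle connections from $p$ to $\tau p$ and from $p$ to $q$. They follow from Euler's formula for $\Delta$, because a regular fixed point of $\Delta$ is the midpoint of an edge from $p$ to $\tau p$.

\begin{table}[ht]
\[
\begin{array}{l|l|l|c|c|c|c}
\kappa,\ \Vol&X^+&(\kappa_e)&N&\text{mass}&p\to\tau p&p\to q\\\hline
(1,1),\ 4&\sH&3&3&27/2&1&\\
&\sT+\sT&1,1&1/2&5/2&2&\\\hline
(2,2)^\odd,\ 45/2&\sP_4&5&5&125/2&1&\\
&\sH&3,1&15&135/2&2&\\
&\sT+2\sT&1,1,1&1&5&3&\\\hline
(1,1,2),\ 45&\sP_{22}&3&3&135/2&1&0\\
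&\sH&1,1&10&45&2&0\\
&\sP_4&5&5&125/2&0&1\\
&\sT+2\sT&1,1,1&1&5&0&2\\\hline
(1,1,4),\ 25&\sP_4&1,1&3&75/2&2&0\\
&\sP_6&7&7&49&0&1\\
&2\sH&3,3&3&27/2&1&1\\\hline
(2,2,2),\ 36&\sP_{22}&3,1&6&135&2&0\\
&\sP_6&7&7&49&0&1\\
&2\sH&3,3&6&27&1&1\\
&2\sT+2\sT&1,1,1,1&1&5&1&2\\\hline
(1,1,2,2),\ 9&\sP_{22}&1,1&1&45/2&2&0\\
&2\sH&3,3&3&27/2&0&1\\\hline
(3,3),\ 46&\sP_6&7&7&49&1&\\
&\sP_4&5,1&15&375/2&2&\\
&\sP_{22}&3,3&9/2&405/4&2&\\
&2\sH&3,3&9/2&81/4&2&\\
&\sT+2\sT&1,1,1,1&3/2&15/2&4&\\
&2\sT+2\sT&1,1,1,1&1/2&5/2&4&\\\hline
(4,4),\ 25/4&\sP_6&7,1&7&49&2&\\
&2\sH&3,3&3&27/2&4&
\end{array}
\]
\caption{Collisions on the loci of dimension three.}\label{tab}
\end{table}

\emph{The numbers $N$.} Each is a product of three factors:
\begin{itemize}
\item the number of choices of the regular fixed points of $X^+$ that become nodes, up to translation on a torus;
\item a factor $\kappa_e$ for each $\tau$-orbit of nodes, which counts the gluings;
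\item the weighted number of odd functions $f$ on the lower component with poles of orders $\kappa_e$, with the required critical points, and with a given value $f(p)\neq0$.
\end{itemize}
We compute the third factor.

If all nodes are fixed, then $df=cz^j(z^2-1)^mdz$ is unique. It has weight $\frac12$ when there are two poles of the same order, because of the symmetry $z\mapsto1/z$.

For $(\kappa_e)=(1,1,1)$, put the poles at $\infty$ and $\pm1$, and put $p$ at $\sqrt s$. The residues of $df$ vanish only for $s=-3$ if $\kappa=(2,2)$, and only for $s=3$ if $\kappa=(1,1,2)$.

For $2\sH$ in genus four, $df=cz^j(z^2-s)^m(z^2-1)^{-4}dz$. The residues at $1$ of $z^{2i}(z^2-1)^{-4}dz$, for $i=0,1,2,3$, are proportional to $-5,1,-1,5$. For $\kappa=(1,1,4)$, $(2,2,2)$, $(1,1,2,2)$ and $(3,3)$, the residue condition is respectively
\[
s+5=0,\qquad s^2+2s+5=0,\qquad s+1=0,\qquad 5s^3+3s^2+3s+5=0 .
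\]
The counts are $1,2,1,\frac32$; in the last case we divide by the symmetry $z\mapsto1/z$.

For four simple poles and $\kappa=(2,2,2)$, the only function is $cz^3/(z^4+\sqrt{-12}\,z^2+1)$. For four simple poles and $\kappa=(3,3)$, the map $f$ is a cyclic cover of degree four. The involution fixes either two of its poles or none, and each case has weight $\frac12$.

In the elliptic case, $f^2$ descends to the quotient by $\tau$. There it is described by a ribbon graph of genus one with one face and two vertices, of valences $5$ and $1$. This graph is unique and has no automorphisms.

\emph{Conclusion.} The masses follow from \eqref{eq:nu}, and the volumes from \eqref{eq:d1}. By \eqref{eq:mass}, a row contributes $\mathrm{mass}/\Vol$ to the corresponding $c_k(p,\tau p)$, and $4\,\mathrm{mass}/\Vol$ to the corresponding $c_k(p,q)$. This proves the theorem for $\kappa\ne(3,3)$.

The hyperelliptic surfaces of type $(3,3)$ are double covers of surfaces in $\Omega\cM_2(1,1)$, branched at the zeros. There are six such covers, each with its deck transformation. So their masses are three times those of $(1,1)$, namely $81/2$ and $15/2$, in multiplicities $2$ and $4$. Their volume is $6$. The non-hyperelliptic part is left with the masses $49$, $537/2$ and $5/2$, and with volume $40$.\qed

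\subsection{Proof of Theorem~\ref{th:principal}}
We move $p$ and $\tau p$, and keep $q$ and $\tau q$ fixed. Volumes of collapsed loci are measured with the coordinate $v=\int_{\tau q}^q\omega$.

\emph{Collisions of $p$ with $\tau p$.} Here $\partial\sigma(\zeta)^2=1$, and $w=1$ by Lemma~\ref{lem:w}. There are three cases.
\begin{itemize}
\item One saddle connection. The collapsed locus is of type $(1,1,2)$ and $N=3$. The mass is $3\cdot45=135$.
\item A non-separating pair. The collapsed surface is of type $(1,1)$, with two of its six Weierstrass points as nodes. The mass is $15\cdot4=60$.
\item A separating pair. The collapsed surface consists of a torus and of a genus two surface of area $a$ on which $\tau$ has two fixed points, and $N=1$. The genus two surface is the double cover $y^2=\wp(x)-\wp(x_0)$ of a torus of area $a/2$, with $v=2x_0$. For given absolute periods these covers fill a $v$-area $2a$, whose mean is $1$. The mass is $5$.
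\end{itemize}

\emph{Collisions of $p$ with $q$.} Here $\partial\sigma(\zeta)^2=\frac14$, and there are two lower vertices, exchanged by $\tau$. There are two cases.
\begin{itemize}
\item One saddle connection. The collapsed locus is of type $(2,2)^\odd$ and $N=3$, so the mass is $135/2$. We have $r(p,\tau p)=\frac23$, hence $w=4(\frac12-\frac13)=\frac23$.
\item Two saddle connections. Then $X^+=\sT+2\sT$ and $N=1$. The graph $\Gamma$ is a path with four edges of length one, with the invariant torus in the middle. Let $a$ be the area of the two exchanged tori. Then $w=4(\frac12-1)+8(2a-1)=16a-10$. The two nodes on the invariant torus are determined by their difference $v$, which fills an area $1-a$. The mass is $5\,\mathbb E(1-a)=\frac52$, where $\mathbb E$ is the mean over the curve of triples of tori.
\end{itemize}
The collisions of $p$ with $\tau q$ give the same masses and weights.

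By \cite[\S12]{Ng1}, the triples of tori with $1-a=(e+\sqrt D)/(2\sqrt D)$ form a curve of Euler characteristic $-m_D(e)/6$. Hence $\mathbb E(a(1-a))=(1-\epsilon_D)/4$, and
\[
\mathbb E\big((1-a)(16a-10)\big)=-1-4\epsilon_D .
\]
Now \eqref{eq:mass} gives
\[
4\Vol=135+60+5+2\cdot\tfrac23\cdot\tfrac{135}2-10(1+4\epsilon_D)=40(7-\epsilon_D).
\]
The four constants are $135/\Vol$, $65/\Vol$, $270/\Vol$ and $10/\Vol$.\qed

\begin{Remark}
In genus three with $D\equiv1\pmod8$, the class of $e$ modulo $4$ splits $Y_D$ into two parts. The mean of $e$ vanishes on each part \cite[App.~C]{Ng1}, and the mean of $e^2$ is the same on both. So the genus three values in Theorems~\ref{th:three} and~\ref{th:principal} hold over each part separately. In particular they hold on each of the two components of $\Omega E_D(1,1,2)$ found in \cite{LN2}.
\end{Remark}

\end{document}
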